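# Integral invariants in Batalin–Vilkovisky geometry: rank one, and a classification in all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** On surfaces of codimension (1|1) in an odd symplectic supermanifold with a volume form, Khudaverdian constructed two integral invariants of rank four and suggested that this rank is the lowest possible. We construct integral invariants of rank one, which is optimal. They have non-zero Euler–Lagrange equations, whereas his two invariants are shown to be null Lagrangians. We identify the Khudaverdian–Mkrtchian semidensity with the first variation of an enclosed volume. We also solve the local equivalence problem in every codimension, for flat and for generic volume forms. This classifies the invariant densities and variational problems of every rank in flat space, and for arbitrary volume forms in codimension at least (2|2).

## 1. Known and new results

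### Setting

A *triple* $(E,s,M)$ consists of:

- a smooth odd symplectic supermanifold $E$ of dimension $(m+p|m+p)$, with $m,p\ge1$;
- a positive even semidensity $s$, so that $s^2$ is a volume form;
- a surface $M$ of dimension $(m|m)$ on which the symplectic form is non-degenerate.

The underlying manifolds are oriented, and charts and isomorphisms respect the orientations. As in [K99], constants from an auxiliary Grassmann algebra are allowed. At a point $o$ of the underlying manifold, $g(o)$ denotes the numerical value of $g$. A triple is *flat* ("normal" in [K99]) if locally $s=1$ in some Darboux chart.

Let $\Delta$ be Khudaverdian's odd Laplacian on semidensities. Define odd functions
$$\nu=s^{-1}\Delta s,\qquad \mu=\nu|_M .$$

An *invariant density of weight $\sigma$ and rank at most $k$* is an expression
$$F(z,\partial_\zeta z,\dots,\partial_\zeta^kz;\ s,\partial s,\dots,\partial^ls)\,|D\zeta|^\sigma$$
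that is independent of the Darboux chart $z$ and of the parametrization $z(\zeta)$ of $M$. Here $F$ is a fixed smooth real superfunction. As in [K99], the rank counts derivatives of the parametrization.

The invariant is *universal* if it is defined for all $s$. A *flat invariant* need only be defined for $s=1$, and need only be invariant under changes of Darboux chart that preserve $s=1$. An *integral invariant* is an invariant density of weight one. It is a *null Lagrangian* if its Euler–Lagrange equations vanish identically.

### Previous results

For $p=1$, Khudaverdian and Mkrtchian found an odd invariant semidensity $a$ of rank two [KM, K98]. In flat space there are no non-trivial invariant densities of rank one, and $a$ is the only one of rank two, up to a factor [KM].

For $p=1$, Khudaverdian [K99, K04] defined a map $\mathcal A$ from semidensities on $E$ to semidensities on $M$, with $a=\mathcal A(s)$. His main result is the construction of the integral invariants
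$$P_0=\mathcal A(\Delta s)^2,\qquad P_1=\mathcal A(s)\,\mathcal A(\Delta s),$$
given there as having rank four. Both vanish in flat space. The paper [K99] raises four questions.

1. Are these the non-trivial integral invariants of lowest rank?
2. Do their Euler–Lagrange equations vanish identically?
3. Are there invariant densities of higher rank on surfaces of other codimensions?
4. What is a complete set of local invariants?

The semidensity $a$ is revisited in [KV], and [Še] reviews the present state of the calculus of semidensities. I know of no earlier answer to these questions, and of no classification beyond rank two.

### New results

For $p=1$, let $(x,\theta;y,\eta)$ be Darboux coordinates with $M=\{y=\eta=0\}$. For a vector field $X$ along $M$, put
$$a=\partial_\eta s|_M,\qquad b=s\,\partial_\eta\nu|_M,\qquad v(X)=s\,X(y)|_M .$$
These are well-defined semidensities on $M$ (see §2).

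**Theorem A (rank one).** *Let $p=1$.*

1. *The even density $R_0=b^2$ and the odd density $R_1=\mu b^2$ are universal integral invariants of rank one. Neither is a null Lagrangian. There is no non-zero integral invariant of rank zero.*
2. *We have $P_0=b^2-2\mu ab$ and $P_1=ab$, so both have rank at most two. Both are null Lagrangians, and their integrals over any compact $M$ without boundary vanish.*
3. *The surface $M$ lies in a canonical hypersurface $\widehat M$ of codimension $(1|0)$. The volume $V(M)$ enclosed by $\widehat M$ has first variation*
$$\delta_XV=2\int_M v(X)\,a .$$
*Locally $V$ has a first-order Lagrangian. For $s=1$ and a graph $y=h(x,\theta)$, $\eta=\psi(x,\theta)$, this Lagrangian is*
$$\mathcal L=\frac{\{h,h\}}{2\,(1+\{h,\psi\})}.$$

If $\widehat M$ does not bound a compact region, only the change of $V$ under compactly supported deformations is meant. Part 3 gives a variational meaning to Khudaverdian's analogy [K98] between $a$ and mean curvature.

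Call a triple *regular at $o$* if the Hamiltonian vector field of $\nu$ is not tangent to $M$ at $o$ and, when $p=2$, also $d\mu(o)\neq0$. This is an open dense condition on the jet of $s$. For $p=1$ it says that $b(o)\ne0$.

**Theorem B (complete local invariants).** *Consider two germs of triples with the same $m$ and $p$, both flat or both regular. A canonical isomorphism between the two surfaces extends to an isomorphism of triples if and only if it matches $\mu$ and, when $p=1$, also $a$.*

*The data that occur are exactly the following.*

- *Flat case: $\mu=0$, and for $p=1$ any odd $\Delta_M$-exact $a$.*
- *Regular case, $p=1$: any odd $\mu$ and $a$ such that $\mu a-\Delta_Ma$ is invertible.*
- *Regular case, $p\ge2$: any odd $\mu$, with $d\mu(o)\ne0$ if $p=2$.*

Here $\Delta_M$ is the odd Laplacian of $M$.

A *source form* is a map, linear over functions, from normal vector fields along $M$ to densities of weight one on $M$. Invariant source forms are defined in the same way as invariant densities. If a local Lagrangian is invariant up to null Lagrangians, then its Euler–Lagrange expression is an invariant source form.

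**Theorem C (all ranks).** *The following statements hold with no bound on the rank. The letters $c,c_0,c_1$ denote real constants.*

1. *For $p\geq2$, the only flat invariant densities are the constants, of weight zero. For $p=1$ and $m\ge2$, they are the constants and the multiples $ca$. For $p=m=1$, those of weight $\frac12$ are the multiples $ca$, and those of weight one vanish. Thus flat space has no non-zero integral invariant in any codimension.*
2. *Let $p\geq2$. If $m\ge2$, every universal invariant density is $c_0+c_1\mu$, of weight zero. If $m=1$, it is $(c_0+c_1\mu)(\partial_\theta\mu)^k$, of weight $-k/2$, for an integer $k\ge0$. Thus there is no non-zero universal invariant of positive weight.*
3. *For $p\ge2$, every flat or universal invariant source form is zero. For $p=1$, every flat invariant source form is $X\mapsto c\,v(X)a$. Thus, up to a factor and null Lagrangians, $V$ is the only invariant variational problem for non-degenerate surfaces in flat space.*

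The absence of rank-one invariants is quoted in [K99] without a flatness hypothesis. Theorem A shows that the hypothesis is needed. Like $P_0$ and $P_1$, the densities $R_0$ and $R_1$ involve derivatives of $s$ and vanish in flat space.

## 2. Preliminaries

All derivatives are left derivatives. In a Darboux chart,
$$\{f,g\}=\sum_i\big(f_{x^i}g_{\theta_i}+(-1)^{|f|}f_{\theta_i}g_{x^i}\big),\qquad \Delta=\sum_i\partial_{x^i}\partial_{\theta_i}.$$
On semidensities, $\Delta$ is independent of the chart, and $\Delta^2=0$ [K99, K04].

An odd function $Q$ generates the even vector field $X_Q=\{Q,\cdot\}$, whose coordinate divergence is $-2\Delta Q$. Its Lie derivative on semidensities is therefore
$$L_Qu=\{Q,u\}-(\Delta Q)u=-\Delta(Qu)-Q\Delta u. \tag{1}$$
Put $D=\Delta-\nu$. Then
$$Ds=0,\qquad L_Qs=-D(Qs). \tag{2}$$
If one factor has compact support, integration by parts gives
$$\int(\Delta u)\,w=(-1)^{|u|}\int u\,\Delta w. \tag{3}$$

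A Darboux chart $(x^i,\theta_i;y_j,\eta_j)$, with $i\le m$ and $j\le p$, is *adapted* if $M=\{y=\eta=0\}$. Adapted charts exist for $p=1$ [K99, §3].

For general $p$, choose an even $f$ and an odd $\varphi$ that vanish on $M$ and satisfy $\{f,\varphi\}(o)\ne0$. Adapt a chart to $\{f=\varphi=0\}$, and continue by induction inside that surface. Every Darboux chart of $M$ extends to an adapted chart, since we may change $(x,\theta)$ while fixing $(y,\eta)$.

Charts are centred at $o$. We write $I$ for the ideal of $M$.

For $p=1$ we use Khudaverdian's lemma [K99, §3; K04, §5]: the formula $\mathcal A(u)=\partial_\eta u|_M$ defines a semidensity on $M$, independently of the adapted chart. Moreover $\mathcal A(s)$ is, up to a factor, the rank-two semidensity of [KM, K98]. Directly from the formula,
$$\mathcal A\Delta=-\Delta_M\mathcal A. \tag{4}$$
Applying $\mathcal A$ to $\Delta s=\nu s$ gives
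$$\mathcal A(\Delta s)=-\Delta_Ma=b-\mu a. \tag{5}$$

**Lemma 1.** *Let $p=1$.*

1. *The hypersurface $\widehat M=\{y=0\}$ is independent of the adapted chart. It is defined by any even $f\in I$ such that $df(o)\ne0$ and $\{f,f\}\in I$.*
2. *The expressions $s\,\partial_\eta$ and $s\,dy$ are well-defined semidensities on $M$, with values in vectors and covectors respectively. They have rank one.*

The vector-valued semidensity in part 2 is the one introduced in [K98].

*Proof.* Write $f=gy+\gamma\eta$, with $g$ invertible and $\gamma$ odd. Then $\{f,f\}\equiv-2g\gamma \pmod I$. If $\{f,f\}\in I$, it follows that $\gamma\in I$. Hence $\gamma\eta$ is a multiple of $y\eta$, and $f$ is a unit times $y$. This proves part 1.

The same computation at a point shows that $dy$ spans the unique even isotropic line in the conormal space. Consider two oriented symplectic frames adapted to $TM\oplus TM^\perp$. They differ by a tangential block, with Berezinian $J$ say, and a normal block
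$$d\tilde y=g\,dy,\qquad d\tilde\eta=g^{-1}d\eta+\beta\,dy,\qquad g>0.$$
The total Berezinian is $g^2J$, so $s=gJ^{1/2}\tilde s$. Therefore
$$s\,\partial_\eta=J^{1/2}\tilde s\,\partial_{\tilde\eta},\qquad s\,dy=J^{1/2}\tilde s\,d\tilde y.$$
Both objects can thus be computed in any such frame. They depend only on the value of $s$ and on the first derivatives of the parametrization. ∎

## 3. Proof of Theorem A

**Ranks.** The function $\nu$ is defined on $E$ and does not depend on $M$. By Lemma 1, $b=(s\,\partial_\eta)\nu$ has rank one, and hence so do $R_0$ and $R_1$.

Equation (5) gives $P_0=b^2-2\mu ab$ and $P_1=ab$. These have rank at most two.

A weight-one density of rank zero vanishes. Indeed, rescaling a parameter must multiply its coefficient by a factor different from one, yet it changes none of the arguments.

**Variations.** By a partition of unity, it suffices to consider a variation field $X$ with compact support in an adapted chart. Its tangential part only reparametrizes $M$. Its normal part $q_0\partial_y+q_1\partial_\eta$ is the restriction to $M$ of $X_Q$, where
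$$Q=y\,q_1(x,\theta)-\eta\, q_0(x,\theta).$$

Let $\phi_t$ be the flow of $X_Q$. The triple $(E,s,\phi_tM)$ is isomorphic to $(E,\phi_t^*s,M)$. So we may keep $M$ fixed and vary $s$ by $\dot s=L_Qs$. We have $Qs|_M=0$ and $\mathcal A(Qs)=-v(X)$. Using (2) and (4),
$$\dot a=-(\Delta_M-\mu)\,v(X),\qquad \dot\mu=(q_0\nu_y+q_1\nu_\eta)|_M. \tag{6}$$

**The densities $P_i$ are null.** By (5), $P_0=(\Delta_Ma)^2$ and $P_1=-a\Delta_Ma$. Since $\dot a$ is odd, (3) gives
$$\int\dot P_0=2\int(\Delta_M\dot a)\,\Delta_Ma=-2\int\dot a\,\Delta_M^2a=0,$$
$$\int\dot P_1=-\int\dot a\,\Delta_Ma-\int(\Delta_M\dot a)\,a=0.$$
If $M$ is compact without boundary, the same computations with $a$ in place of $\dot a$ give $\int P_0=\int P_1=0$.

**The densities $R_i$ are not null.** Take $q_0=0$. By (5) and (6),
$$\dot a=0,\qquad \dot\mu=q_1\nu_\eta,\qquad \dot b=\dot\mu\,a.$$
Since $R_1=\mu P_0$, we obtain
$$\dot R_0=2q_1\nu_\eta P_1,\qquad \dot R_1=q_1\nu_\eta P_0. \tag{7}$$
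So Khudaverdian's densities occur in the Euler–Lagrange expressions of the new ones.

For an example, take $E=\Pi T^*(\mathbb T^m\times\mathbb R)$, $s=1+\eta\theta_1\sin x^1$, and the compact surface $M=\{y=\eta=0\}$. Then
$$\nu=-\eta\cos x^1,\qquad P_0=\cos^2x^1,\qquad P_1=-\theta_1\sin x^1\cos x^1 .$$
Both $\nu_\eta P_0$ and $\nu_\eta P_1$ are non-zero. Hence each expression in (7) has non-zero integral for a suitable odd $q_1$.

**The volume.** The Berezin integral over a region with boundary depends only on the region and its bounding hypersurface of codimension $(1|0)$; see [V]. We fix its overall sign by integrating over $\eta$ before the $\theta_i$.

By Lemma 1, $\widehat{\phi_tM}=\phi_t\widehat M$. Hence $V(\phi_tM)$ is the integral of $\phi_t^*(s^2)$ over $\{y\le0\}$. Now $X_Q(y)=q_0$ is independent of $\eta$, so the divergence theorem gives
$$\dot V=\int_M\partial_\eta(q_0s^2)\big|_{y=0}=2\int_Mq_0\,s\,\partial_\eta s=2\int_Mv(X)\,a. \tag{8}$$

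To find a Lagrangian, let $M$ be a graph in an arbitrary Darboux chart, with equations $f=y-h=0$ and $\varphi=\eta-\psi=0$. Non-degeneracy means that $\{f,\varphi\}=1+\{h,\psi\}$ is invertible. For odd $\gamma$,
$$\{f+\gamma\varphi,f+\gamma\varphi\}\equiv\{h,h\}-2\gamma\,(1+\{h,\psi\})\pmod I.$$
By Lemma 1, $\widehat M$ is therefore the graph
$$y=H:=h-\gamma(\eta-\psi),\qquad \gamma=\frac{\{h,h\}}{2(1+\{h,\psi\})}.$$

Choose $G$ with $\partial_yG=s^2$. Up to a constant, the volume below this graph is the integral over $(x,\theta)$ of $\partial_\eta(G|_{y=H})$. This function does not depend on $\eta$. Evaluating it at $\eta=\psi$ gives the first-order Lagrangian
$$\mathcal L=(\partial_\eta G+\gamma s^2)|_{y=h,\ \eta=\psi}.$$
In particular $\dot V$ depends only on the normal velocity, so (8) holds for every variation. For $s=1$, take $G=y$ to get $\mathcal L=\gamma$. ∎

## 4. Proof of Theorem B

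We use Moser's path method [Mo]. Schwarz [S] and Khudaverdian [K99] applied it to closed semidensities on $E$. Here we must also keep $M$ fixed and allow $\Delta s\ne0$.

All objects in this section are germs at $o$. If $dQ_t(o)=0$, the flow of $X_{Q_t}$ fixes $o$ and exists near $o$ for $0\le t\le1$. If $Q_t\in I^2$, this flow is the identity on $M$.

**Lemma 2.** *Let $s_0,s_1$ be positive even semidensities with the same $\nu$. Suppose that $s_1-s_0=Dr$, with $r$ odd and $dr(o)=0$. Then $\phi^*s_1=s_0$ for some canonical transformation $\phi$. If $r\in I^2$, then $\phi$ can be taken to be the identity on $M$.*

*Proof.* The semidensity $s_t=(1-t)s_0+ts_1$ is positive and satisfies $Ds_t=0$. Put $Q_t=r/s_t$. By (2), $\dot s_t+L_{Q_t}s_t=0$, so the time-one flow is the required map. ∎

In particular, **a positive even semidensity is flat if and only if it is locally $\Delta$-exact**. One direction follows from $1=\Delta(x^1\theta_1)$. For the other, write $s-1=\Delta r$, subtract a linear function from $r$ so that $dr(o)=0$, and apply Lemma 2.

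**Lemma 3.** *Let $\nu_0,\nu_1$ be odd functions such that $\partial_{\eta_1}\nu_0(o)$ and $\partial_{\eta_1}\nu_1(o)$ are non-zero and have the same sign. Then $\phi^*\nu_1=\nu_0$ for some canonical transformation $\phi$. If $\nu_1-\nu_0\in I$, then $\phi$ can be taken to be the identity on $M$.*

*Proof.* Put $\nu_t=(1-t)\nu_0+t\nu_1$. The function $\{\nu_t,y_1\}=-\partial_{\eta_1}\nu_t$ is invertible. Hence the transport problem
$$\{\nu_t,Q_t\}=\nu_1-\nu_0,\qquad Q_t|_{y_1=0}=0$$
has an odd solution $Q_t=y_1W_t$, smooth in $t$. It satisfies $dQ_t(o)=0$ and $\dot\nu_t+\{Q_t,\nu_t\}=0$. Take its time-one flow.

If $\nu_1-\nu_0\in I$, restricting the transport equation to $M$ gives $W_t\in I$. Thus $Q_t\in I^2$. ∎

The first assertion of Lemma 3 does not involve $M$. It applies to any conjugate pair of coordinates on any odd symplectic supermanifold.

**Lemma 4.** *If $p\geq2$, every semidensity lies in $I^2+\Delta(I^2)$. If $p=1$, every semidensity in $\ker\mathcal A$ does.*

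*Proof.* Modulo $I^2$, a semidensity is a sum of terms $g$, $y_ig$ and $\eta_ig$, with $g=g(x,\theta)$. Again modulo $I^2$,
$$\Delta(y_1\eta_1g)\equiv g,\qquad \Delta(\tfrac12y_i^2\eta_ig)\equiv y_ig,\qquad \Delta(y_j\eta_j\eta_ig)\equiv\eta_ig\quad(j\ne i).$$
For $p=1$, elements of $\ker\mathcal A$ have no term of the third kind. ∎

The conditions in Theorem B are clearly necessary. To prove sufficiency, choose adapted charts in which the given map of surfaces is the identity. We then have two semidensities $s_0,s_1$ on the same pair $(E,M)$.

### The flat case

Write $s_1-s_0=\Delta r$ with $r$ odd.

If $p=1$, the equality $a_0=a_1$ and (4) give $\Delta_M\mathcal A(r)=0$. So $\eta\,\mathcal A(r)$ is $\Delta$-closed. Subtracting it from $r$, we may assume that $\mathcal A(r)=0$.

For every $p$, Lemma 4 now lets us subtract an exact term from $r$ so that $r\in I^2$. Lemma 2 gives the required extension.

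To realize the data for $p=1$, let $h(x,\theta)$ be even and put $Q=-\eta h$. On $\{\eta=0\}$, the flow of $X_Q$ is $y\mapsto y+th$. By (1), $L_Q1=-\eta\Delta_Mh$ and $L_Q^21=0$, so $\phi_1^*1=1-\eta\Delta_Mh$. Thus, for $s=1$,
$$\text{the graph }\ \Gamma_h=\{y=h,\ \eta=0\}\ \text{ has }\ a=-\Delta_Mh. \tag{9}$$
Conversely, $a$ is exact for every flat triple, by (4). It follows also that every flat triple with $p=1$ is locally isomorphic to some $\Gamma_h$.

### The regular case

We first arrange that $\partial_{\eta_1}\nu_i(o)>0$ for $i=0,1$. For $p\ge2$, an oriented linear change of the normal coordinates does this. For $p=1$, equation (5) gives $b_0=b_1$, so the two signs agree, and we reverse both co-orientations if necessary.

By Lemma 3, we may then assume that
$$\nu_0=\nu_1=\eta_1+\mu(x,\theta).$$

Let $E'=\{y_1=\eta_1=0\}$, with Laplacian $\Delta'$, and let $I'$ be the ideal of $M$ in $E'$. Put $D'=\Delta'-\mu$. By (1), $D'^2=L_\mu$. For $u_0,u_1$ independent of $\eta_1$,
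$$D(u_0+\eta_1u_1)=(\partial_{y_1}u_1+D'u_0)-\eta_1(u_0+D'u_1). \tag{10}$$

For a semidensity $w$ on $E'$, let $\tilde w$ be the unique solution of
$$\partial_{y_1}\tilde w=L_\mu\tilde w,\qquad \tilde w|_{y_1=0}=w.$$
It is the pull-back of $w$ by the time-$y_1$ flow of $X_\mu$. This flow moves only $(x,\theta)$, so $w\in I'^k$ implies $\tilde w\in I^k$. The map $w\mapsto\tilde w$ commutes with $D'$, because $L_\mu=D'^2$.

By (10), the solutions of $Du=0$ are exactly the semidensities
$$u[w]=-D'\tilde w+\eta_1\tilde w. \tag{11}$$
Equation (10) also gives, for any $r_0,r_1$ on $E'$,
$$D(\tilde r_0+\eta_1\tilde r_1)=-u[r_0+D'r_1]. \tag{12}$$

*Suppose $p=1$.* Then $E'=M$, and (11) says that $s_i=u[a_i]$. So $a_0=a_1$ implies $s_0=s_1$.

Conversely, let $\mu$ and $a$ be odd, with $\mu a-\Delta_Ma$ positive. Then $s=u[a]$ is positive near $o$ and realizes $(\mu,a)$. The negative case follows by reversing the co-orientation.

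*Suppose $p\ge2$.* We claim that every semidensity on $E'$ lies in $I'^2+D'(I')$.

On $I'^2$, the operators $D'$ and $\Delta'$ agree modulo $I'^2$. So for $p\ge3$ the claim follows from Lemma 4 applied to $M\subset E'$.

For $p=2$, Lemma 4 leaves only the terms $\eta_2g(x,\theta)$. Since $X_\mu(o)\ne0$, we can solve the transport equation $L_\mu g_1=g$ on $M$. Then
$$D'\big(-\eta_2(\Delta_M-\mu)g_1\big)=\eta_2L_\mu g_1=\eta_2g,$$
which proves the claim.

Now write $s_1-s_0=u[w]$ and $-w=r_0+D'r_1$, with $r_0\in I'^2$ odd and $r_1\in I'$ even. By (12),
$$s_1-s_0=Dr,\qquad r=\tilde r_0+\eta_1\tilde r_1\in I^2.$$
Lemma 2 gives the required extension.

Finally, $s=u[-y_2\eta_2]$ equals $1$ on $M$ and realizes any given $\mu$. ∎

## 5. Proof of Theorem C

For $\lambda>0$, let $S_{ij}$ be the canonical transformation
$$(x^i,\theta_i,y_j,\eta_j)\mapsto(\lambda x^i,\ \lambda^{-1}\theta_i,\ \lambda^{-1}y_j,\ \lambda\eta_j)$$
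that fixes the other coordinates. Its Berezinian is $1$ on $E$ and $\lambda^2$ on $M$. Let $F$ be an invariant density of weight $\sigma$.

### Flat densities, $p\ge2$

By Theorem B, it suffices to consider $s=1$ in an adapted chart. Translations in $x$ and $\theta$ show that the coefficient of $F$ is constant. The symmetry $S_{11}$ shows that this constant vanishes unless $\sigma=0$.

### Flat densities, $p=1$ and $m\ge2$

Suppose first that $da(o)\neq0$. After a linear change, $\partial_{\theta_1}a(o)>0$. Apply Lemma 3 on $M$ to the coefficient function of $a$. This gives a Darboux chart in which the semidensity is $a=\theta_1g$, with $g$ positive. We may take $g$ independent of $\theta_1$.

The equation $\Delta_Ma=0$ gives $\partial_{x^1}g=0$. Moreover $g$ is exact, by (4) applied to $\{x^1=\theta_1=0\}\subset M$. So $g$ is flat, and a change of the remaining coordinates makes $a=\theta_1$.

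By Theorem B, the triple is isomorphic to the flat model $s=1+\eta\theta_1$. This model is preserved by translations of all the $x^i$ and of $\theta_2,\dots,\theta_m$. So the coefficient of $F$ on the model is $c_0+c_1\theta_1$. The symmetry $S_{11}$ gives
$$c_0=\lambda^{2\sigma}c_0,\qquad c_1=\lambda^{2\sigma-1}c_1.$$
Hence, wherever $da(o)\ne0$, we have $F=c_0$ if $\sigma=0$, $F=c_1a$ if $\sigma=\frac12$, and $F=0$ otherwise. The constants do not depend on the triple.

A general flat germ is some $\Gamma_h$. Replacing $h$ by $h-tx^2\theta_2\theta_1$ replaces $a$ by $a+t\theta_1$, by (9). The formula just proved therefore holds near $o$ for all small $t\ne0$. The Taylor coefficients at $o$ of both sides are continuous in $t$, so they also agree at $t=0$. Since $o$ is arbitrary, the formula holds everywhere.

### Flat densities, $p=m=1$

The exact odd semidensities are the $\alpha(x)$, where $\alpha$ takes values in the odd constants. By (9), $\alpha$ is realized by $\Gamma_{B(x)\theta}$ with $B'=\alpha$.

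On this graph, $F$ is a smooth function of $x$, $\theta$ and finitely many of the odd quantities $B,B',\dots$. It is therefore polynomial in the latter. By Theorem B, it depends only on $\alpha$ and commutes with translations of $x$ and $\theta$. So it is a polynomial in $\alpha,\alpha',\dots$ with constant coefficients.

By Theorem B again, $F$ is equivariant under the transformations $x\mapsto\chi(x)$, $\theta\mapsto\theta/\chi'(x)$. These have Berezinian $\chi'^2$ and send $\alpha$ to $\chi'\cdot(\alpha\circ\chi)$. Taking $\chi=\lambda x$ shows that each factor $\alpha^{(j)}$ contributes $(j+1)/2$ to the weight.

Weight $\frac12$ thus allows only $c\alpha$, and weight one allows only $c\alpha'$. The transformation law of $\alpha'$ contains the extra term $\chi''\cdot(\alpha\circ\chi)$, so $c=0$ in weight one. This completes part 1.

### Universal densities, $p\ge2$

For $t\in\mathbb R$ and an odd constant $\epsilon$, consider the model
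$$s_{t,\epsilon}=1+y_2\eta_2\,(\eta_1+t\theta_1+\epsilon).$$
It has $\nu=\eta_1+t\theta_1+\epsilon$ and $\mu=t\theta_1+\epsilon$.

*An invariant that vanishes on these models vanishes on all triples.* To see this, first take a triple with $\partial_{\eta_1}\nu(o)\ne0$ and $\partial_{\theta_1}\nu(o)\neq0$. Lemma 3 on $M$ gives a chart in which $\mu=\pm\theta_1$. By Theorem B, the germ is isomorphic to $s_{\pm1,0}$.

For an arbitrary $s$, the perturbation $s+\tau y_2\eta_2(\eta_1+\theta_1)$ adds $\tau/s(o)$ to each of these two derivatives of $\nu$. Both are then non-zero for all small $\tau\neq0$. Letting $\tau\to0$, as above, proves the assertion.

On the model, the coefficient of $F$ at the origin is $f_0(t)+\epsilon f_1(t)$, with $f_0$ and $f_1$ smooth. By translations, its coefficient on all of $M$ is $f_0(t)+\mu f_1(t)$. Since $S_{12}^*s_{t,\epsilon}=s_{t/\lambda,\epsilon}$,
$$f_i(t/\lambda)=\lambda^{2\sigma}f_i(t).$$
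A smooth positively homogeneous function on $\mathbb R$ is a monomial. So either $f_0=f_1=0$, or $k=-2\sigma$ is a non-negative integer and $f_i=c_it^k$.

If $m\ge2$, then $S_{22}$ preserves the model. This forces $\sigma=0$ unless $f_0=f_1=0$.

If $m=1$, every change of Darboux chart on $M$ has the form $\tilde x=\chi(x)$, $\tilde\theta=\theta/\chi'+\beta(x)$. This follows from $\{\tilde x,\tilde x\}=0$ and $\{\tilde x,\tilde\theta\}=1$. Hence $\partial_\theta\mu$ is a density of weight $-\frac12$, and it equals $t$ on the model.

In both cases $F$ agrees on the models with the expression stated in part 2. It therefore agrees with that expression on all triples.

### Source forms

In an adapted chart, write
$$\mathcal E(X)=\sum_j\big(X(y_j)\,e_j+X(\eta_j)\,e^j\big).$$

*Let $p\ge2$.* The transformation $S_{12}$ multiplies each coefficient at the origin by $\lambda^d$, for some $d\in\{1,2,3\}$.

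In the flat case, $S_{12}$ preserves $s=1$, so the coefficients at the origin vanish. By Theorem B and translations, $\mathcal E=0$.

In the universal case, each coefficient at the origin of the model satisfies $e(t/\lambda,\epsilon)=\lambda^de(t,\epsilon)$. Letting $\lambda\to\infty$ gives $e=0$. By translations, $\mathcal E$ vanishes on the models. The perturbation argument above then gives $\mathcal E=0$.

*Let $p=1$, with $s$ flat.* Take a new odd constant $\epsilon$ and put $Q=\epsilon y^2/(2s)$. By (2), $L_Qs=0$. The time-one flow fixes $M$ pointwise, and modulo $I^2$ it acts by
$$y\mapsto y,\qquad \eta\mapsto\eta+\epsilon y/s.$$
Invariance of $\mathcal E$ gives $\epsilon e^1=0$, and so $e^1=0$.

Thus $\mathcal E(X)=v(X)F$ with $F=e_1/s$. By Lemma 1, $F$ is a flat invariant semidensity of finite rank. Part 1 gives $F=ca$. By Theorem A, $\mathcal E$ is the first variation of $cV/2$. ∎

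## 6. The remaining case: non-flat codimension (1|1)

We do not list all universal invariants for $p=1$. At regular points, (11) shows that each of them is a differential expression in $\mu$ and $a$. Indeed, every derivative of $u[a]$ along $M$ is a differential polynomial in these two fields.

In contrast with Theorem C, there are now enough invariants to give canonical coordinates on $M$. Put
$$T=\{a/b,\ \cdot\ \},\qquad \kappa=b^{-1}L_\mu b,$$
where the bracket and the Lie derivative are taken on $M$.

**Proposition.** *Outside a proper algebraic set of jets of $(\mu,a)$ at $o$, the $2m$ invariant functions $T^j\kappa$ and $T^j\mu$, for $0\le j<m$, form a coordinate system on $M$ near $o$.*

*Proof.* We need both determinants
$$\det(\partial_{x^i}T^j\kappa)(o),\qquad \det(\partial_{\theta_i}T^j\mu)(o)$$
to be non-zero. Each is a polynomial in the jet divided by a power of $b(o)$. So it suffices to make each of them non-zero in some example.

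Take $a=-e^{x^1}\theta_1$ and $\mu=\sum_iY^i(x)\theta_i$. Then
$$b=e^{x^1}(1-\mu\theta_1),\qquad T=\partial_{x^1},\qquad \kappa|_{\theta=0}=-Y^1-\sum_i\partial_{x^i}Y^i.$$
The choice $Y^i=(x^1)^{i-1}$ makes the second determinant non-zero at the origin.

For the first determinant, note that $\kappa|_{\theta=0}$ can be prescribed arbitrarily, by solving an ordinary differential equation for $Y^1$. The choice
$$\kappa|_{\theta=0}=(x^1)^m+\sum_{i=2}^m(x^1)^{i-2}x^i$$
makes it non-zero at the origin. ∎

By Theorem B, two such triples are locally isomorphic exactly when their induced orientations, symplectic forms and semidensities $a$ agree in these canonical coordinates.
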